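\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Extremizability for orthonormal systems]{Extremizability of the Strichartz inequality for orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Strichartz inequality for orthonormal systems of Frank, Lewin, Lieb, and Seiringer has extremizers. For the diagonal exponent, in every dimension $d$, and for every prescribed sequence of occupation numbers in the sharp class $\ell^{(d+2)/(d+1)}$, a maximizing orthonormal system exists and maximizing sequences are precompact modulo symmetries. The same holds for finite systems in the mixed norms considered by those authors, and for all nonendpoint Schatten class forms of the inequality. Existence was previously known for a single function.
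\end{abstract}

\maketitle

\section{Introduction}

Away from its endpoints, the Strichartz inequality for the free Schr\"odinger equation has extremizers in every dimension \cite{Kunze, Foschi, HZ, Shao}. Frank, Lewin, Lieb, and Seiringer \cite{FLLS} discovered that the inequality improves when it is applied to many orthonormal functions at once, and the range of this improvement has since been studied intensively. The associated variational problem has lagged behind. To our knowledge, it has been open in every dimension whether the best constant is attained, already for two functions. We answer this question for finite and infinite systems, building on the method that Stovall \cite{Stovall} introduced for $L^p$ Fourier extension from the paraboloid.

We first recall the inequality and what is known about its range.

Write $Uf(t,x):=e^{it\Delta}f(x)$ for $f\in L^2(\R^d)$. We call $(p,q)$ \textit{admissible} if
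$$
1<p,q<\infty \quad\text{and}\quad \tfrac2p+\tfrac dq=d,
$$
and we set $X:=L^p_tL^q_x(\R\times\R^d)$. The classical Strichartz inequality says that $\||Uf|^2\|_X\lesssim\|f\|_2^2$. A compact operator $\gamma\geq0$ on $L^2(\R^d)$ can be written as $\gamma=\sum_k\lambda_k\pr{f_k}$, with $\lambda_1\geq\lambda_2\geq\cdots\geq0$ and $\{f_k\}$ orthonormal. Its spacetime density is
$$
\rho(\gamma):=\sum_k\lambda_k|Uf_k|^2,
$$
and its Schatten norm is $\|\gamma\|_{\Sch^\beta}=\|\lambda\|_{\ell^\beta}$. We say that $\beta\geq1$ is \textit{valid} if
\begin{equation}\label{E:FLLS}
\|\rho(\gamma)\|_X\leq A_\beta\|\gamma\|_{\Sch^\beta},\qquad \gamma\geq0,
\end{equation}
with a finite best constant $A_\beta$. Put $\beta_*:=\min\{\frac{2q}{q+1},p\}$. Every $\beta<\beta_*$ is valid and no $\beta>\beta_*$ is \cite{FLLS, FS, FS2}. The endpoint $\beta_*$ is valid when $p\geq q$ \cite{FLLS}, and more generally when $(d-1)q<d+1$ \cite{FS}. For recent progress on the remaining critical cases, see \cite{HT, Gong1, Gong2}.

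The problem has a large noncompact symmetry group. Let $\G$ consist of the unitary operators
$$
Sf(x)=c\,e^{i\xi_0\cdot x}\bigl[e^{-it_0\Delta}\bigl(\ell^{d/2}f(\ell\,\cdot)\bigr)\bigr](x-x_0),
$$
where $|c|=1$, $\ell>0$, $t_0\in\R$, and $x_0,\xi_0\in\R^d$. Then $\rho(S\gamma S^*)=T_S\rho(\gamma)$, where
$$
T_SF(t,x):=\ell^dF\bigl(\ell^2(t-t_0),\ell(x-x_0-2t\xi_0)\bigr)
$$
is an isometry of $X$.

There are two natural ways to ask for extremizers. One may prescribe the eigenvalues and vary the orthonormal system, or one may vary both under a Schatten norm constraint. For the first, we call a nonzero, nonincreasing sequence $\lambda$ of nonnegative numbers an \textit{occupation sequence}, and we set
$$
A(\lambda):=\sup\Bigl\{\Bigl\|\sum_k\lambda_k|Uf_k|^2\Bigr\|_X:\{f_k\}\text{ orthonormal}\Bigr\}.
$$
The choice $\lambda=(1,\dots,1,0,\dots)$ gives the best constant for $N$ orthonormal functions.

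\begin{theorem}\label{T:main}
Let $d\geq1$, let $(p,q)$ be admissible, and let $\lambda$ be an occupation sequence. Assume that either
\begin{itemize}
\item[\rm(a)] $p=q=\frac{d+2}d$ and $\lambda\in\ell^{\frac{d+2}{d+1}}$, or
\item[\rm(b)] $p>q$ and $\lambda$ has finitely many nonzero terms.
\end{itemize}
Let $\{f_{k,n}\}_k$, $n\in\N$, be orthonormal systems with $\|\sum_k\lambda_k|Uf_{k,n}|^2\|_X\to A(\lambda)$. Then, along a subsequence, there are $S_n\in\G$ such that $S_nf_{k,n}$ converges in $L^2$ for every $k$ with $\lambda_k>0$. The limits form an orthonormal system that attains $A(\lambda)$.
\end{theorem}

The exponent in (a) is $\beta_*$, and it cannot be raised: for every larger $\beta$, the failure of \eqref{E:FLLS} produces $\lambda\in\ell^\beta$ with $A(\lambda)=\infty$. For finite systems, (a) and (b) together cover all admissible pairs treated in \cite{FLLS}. For the second version of the question, all admissible pairs are allowed.

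\begin{theorem}\label{T:schatten}
Let $d\geq1$, let $(p,q)$ be admissible, and let $1<\beta<\beta_*$. If $\gamma_n\geq0$, $\|\gamma_n\|_{\Sch^\beta}=1$, and $\|\rho(\gamma_n)\|_X\to A_\beta$, then, along a subsequence, there are $S_n\in\G$ such that $S_n\gamma_nS_n^*$ converges in $\Sch^\beta$ to an extremizer of \eqref{E:FLLS}.
\end{theorem}

In applications, \eqref{E:FLLS} is often used in its dual form, which concerns the operator $W_V:=\int_\R e^{-it\Delta}V(t,\cdot)e^{it\Delta}\,dt$ associated to a potential $V\in X^*=L^{p'}_tL^{q'}_x$. We pass to this form in Section~\ref{S:cor}.

\begin{corollary}\label{C:cor}
Let $\mathcal F(V):=\sum_k\lambda_k\lambda_k(W_V)$ in the setting of Theorem~\ref{T:main}, where $\lambda_k(W_V)$ is the $k$-th largest eigenvalue of $W_V$, and let $\mathcal F(V):=\|W_V\|_{\Sch^{\beta'}}$ in the setting of Theorem~\ref{T:schatten}. Then $\mathcal F$ attains its supremum over $\{V\geq0:\|V\|_{X^*}=1\}$, and maximizing sequences are precompact in $X^*$ modulo symmetries. Moreover, every extremizer in Theorem~\ref{T:schatten} has infinite rank.
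\end{corollary}

Some restriction on $p$ is needed in Theorem~\ref{T:main}. Consider the Keel--Tao endpoint $d\geq3$, $(p,q)=(1,\frac d{d-2})$. Separating two functions in time shows that $A(1,1,0,\dots)=2A(1,0,\dots)$. If a pair $f_1,f_2$ attained this value, then equality in the triangle inequality and conservation of mass would give $|Uf_1|=|Uf_2|$. The same would hold for the pairs $(f_1\pm e^{i\theta}f_2)/\sqrt2$, which have the same total density. This forces $Uf_1\overline{Uf_2}=0$, which is absurd.

We do not settle the prescribed-spectrum problem for $1<p<q$, or for infinite systems when $p>q$. Nor do we settle Theorem~\ref{T:schatten} at $\beta=\beta_*$, where the eigenvalues of an extremizing sequence could all tend to zero.

For one function, the existence of extremizers is due to Kunze \cite{Kunze} when $d=1$ and to Shao \cite{Shao} in general. Gaussians are extremal for the diagonal exponent when $d=1,2$ \cite{Foschi, HZ}, but not for all mixed norms \cite{GNO}. The case $\beta=1$ of \eqref{E:FLLS} reduces to a single function by the triangle inequality. For systems, the closest results that we know concern the stationary Lieb--Thirring and nonlinear Schr\"odinger functionals \cite{HKY, GLN, FGL}. In particular, a profile decomposition for operators in the energy space appears in \cite{HKY}.

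We now describe Stovall's method and the obstacle that it meets here. Outside of Hilbert space, subtracting a weak limit need not reduce the norm of a sequence, so the usual profile decomposition is unavailable. Stovall removes \textit{positive} pieces instead, and uses a better valid estimate to discard what remains. The truncated sequence is then covered by the $L^2$ profile decomposition of \cite{MV, CK, BV}. A vector-valued contraction bounds a sum of powers of the norms of the profiles, and strict convexity leaves only one profile. Further applications of this method may be found in \cite{FlockStovall, BOS}.

We run this scheme with the spectral decomposition of $\gamma$ in place of the level sets of a function (Propositions~\ref{P:truncate} and~\ref{P:profile}), and this suffices for Theorem~\ref{T:schatten}. With prescribed eigenvalues, however, there is no homogeneity and therefore no convexity argument. The orbitals might split into clusters that drift apart. To exclude this, we need a strict binding inequality in the sense of Lions \cite{Lions}. Bringing two clusters together increases the norm of the density, but orthogonality has a cost. In \cite{GLN}, gain and cost are compared using the exponential decay of ground states. We have no decay or regularity, and our clusters may have infinite mass.

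Our solution (Proposition~\ref{P:merge}) is to combine two clusters by taking their supremum in Olson's spectral order \cite{Olson}. The resulting density dominates each of the two densities everywhere, so the orthogonality cost matters only where the two are comparable. In case (a), we use the pseudoconformal symmetry to insert a highly concentrated copy of one cluster into the other. The densities then compete during a short interval of time, on which the gain has a positive rescaled limit and the cost disappears. In case (b), we average over phase space.

\subsection*{Terminology}
The pair $(p,q)$ is admissible from now on, $r:=\min\{p,q\}$, and $Y:=L^{2p}_tL^{2q}_x$. The eigenvalues of a compact $\gamma\geq0$, listed in decreasing order with multiplicity, are $\lambda_k(\gamma)$. For valid $\beta$, the map $\rho$ extends to a bounded, order preserving linear map from the self-adjoint part of $\Sch^\beta$ into $X$. A \textit{frame} is a sequence $\{S_n\}\subseteq\G$. Two frames are \textit{divergent} if $S_n^{-1}S_n'$ leaves every compact subset of $\G$. We abbreviate $T_{S_n^j}$ to $T_n^j$. When $c=\ell=1$ and $t_0=0$, we write $S=S_z$ with $z=(x_0,\xi_0)$. Plancherel's theorem gives Moyal's identity,
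\begin{equation}\label{E:Moyal}
\int_{\R^{2d}}|\langle f,S_zg\rangle|^2\,dz=(2\pi)^d\|f\|_2^2\|g\|_2^2.
\end{equation}

\section{Positive truncation}

Our first proposition lets us discard all but finitely many eigenfunctions. It also reduces the Schatten class problem to sequences with a fixed spectrum.

\begin{proposition}\label{P:truncate}
Let $\beta_0$ be valid.
\begin{itemize}
\item[\rm(i)] If $\lambda\in\ell^{\beta_0}$ is an occupation sequence, then $\|\sum_{k>K}\lambda_k|Uf_k|^2\|_X\to0$ as $K\to\infty$, uniformly over orthonormal systems.
\item[\rm(ii)] Let $1\leq\beta<\beta_0$, and let $\gamma_n=\sum_k\lambda_k(\gamma_n)\pr{f_{k,n}}$, with $\{f_{k,n}\}_k$ orthonormal, satisfy $\|\gamma_n\|_{\Sch^\beta}=1$. Along a subsequence, there is a nonincreasing $\lambda\geq0$ with $\|\lambda\|_{\ell^\beta}\leq1$ and
$$
\Bigl\|\gamma_n-\sum_k\lambda_k\pr{f_{k,n}}\Bigr\|_{\Sch^{\beta_0}}\to0.
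$$
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is \eqref{E:FLLS} applied to the tail. For (ii), pass to a subsequence along which each $\lambda_k(\gamma_n)$ has a limit $\lambda_k$. Fatou's lemma gives $\|\lambda\|_{\ell^\beta}\leq1$. Since $\lambda_k(\gamma_n)\leq k^{-1/\beta}$ and $\beta_0>\beta$, dominated convergence shows that the eigenvalue sequences converge in $\ell^{\beta_0}$.
\end{proof}

For an at most countable family of compact operators $\gamma^j\geq0$, we pool all of the eigenvalues, with multiplicity. We write $\{\gamma^j\}\prec\lambda$ if, for every $K$, the sum of any $K$ of them is at most $\lambda_1+\dots+\lambda_K$. By the Tomi\'c--Weyl inequality for weakly majorized sequences, this implies
\begin{equation}\label{E:Weyl}
\sum_j\|\gamma^j\|_{\Sch^\beta}^\beta\leq\|\lambda\|_{\ell^\beta}^\beta,\qquad \beta\geq1.
\end{equation}

\begin{lemma}\label{L:major}
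If $\{\gamma\}\prec\lambda$, then $\|\rho(\gamma)\|_X\leq A(\lambda)$.
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $\gamma=\sum_{k\leq K}\lambda_k(\gamma)\pr{e_k}$. Choose $V\geq0$ with $\|V\|_{X^*}=1$ and $\iint V\rho(\gamma)=\|\rho(\gamma)\|_X$. Let $w_1\geq\dots\geq w_K$ be the numbers $\iint V|Ue_k|^2$, rearranged. The rearrangement inequality and summation by parts give
$$
\|\rho(\gamma)\|_X\leq\sum_{k\leq K}\lambda_k(\gamma)w_k\leq\sum_{k\leq K}\lambda_kw_k.
$$
The last sum is $\iint V\sum_{k\leq K}\lambda_k|Ue_{\pi(k)}|^2$ for a permutation $\pi$, so it is at most $A(\lambda)$.
\end{proof}

\section{Phase space localization}

We next decompose a sequence of isospectral operators into profiles. For a family $\{\gamma^j\}$, define
$$
m^j(t):=\|\rho(\gamma^j)(t,\cdot)\|_q^q,\qquad \cN(\{\gamma^j\}):=\Bigl\|\sum_jm^j\Bigr\|_{L^{p/q}(\R)}^{1/q}.
$$
This is the limiting norm of the total density when the $\gamma^j$ are moved infinitely far apart in space.

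\begin{proposition}\label{P:profile}
Let $\beta_0$ be valid, let $\lambda\in\ell^{\beta_0}$ be an occupation sequence, and let $\gamma_n=\sum_k\lambda_k\pr{f_{k,n}}$ with $\{f_{k,n}\}_k$ orthonormal. Along a subsequence, there are at most countably many pairwise divergent frames $\{S_n^j\}$ for which the weak limits $\phi_k^j$ of $(S_n^j)^*f_{k,n}$ exist and the operators $\gamma^j:=\sum_k\lambda_k\pr{\phi_k^j}$ satisfy the following.
\begin{itemize}
\item[\rm(i)] $(S_n^j)^*\gamma_nS_n^j\to\gamma^j$ in the weak operator topology.
\item[\rm(ii)] $\lambda_k(\gamma^j)\leq\lambda_k$ for all $j,k$, and $\{\gamma^j\}\prec\lambda$.
\item[\rm(iii)] $\limsup_n\|\rho(\gamma_n)\|_X^r\leq\sum_j\|\rho(\gamma^j)\|_X^r$.
\item[\rm(iv)] If $p\geq q$, then $\limsup_n\|\rho(\gamma_n)\|_X\leq\cN(\{\gamma^j\})$.
\end{itemize}
\end{proposition}

The input from the $L^2$ theory is the inverse Strichartz theorem.

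\begin{theorem}[\cite{MV, CK, BV}; see {\cite[\S4.4]{KV}}]\label{T:inverse}
For each $\eps>0$ there is $c(\eps)>0$ with the following property. If $\|f_n\|_2\leq1$ and $\|Uf_n\|_Y\geq\eps$, then, along a subsequence, there are $S_n\in\G$ such that $S_n^*f_n\rightharpoonup\phi$ with $\|\phi\|_2\geq c(\eps)$.
\end{theorem}

The cited works treat $p=q$. As in \cite{Shao}, the general case follows by H\"older's inequality, since every other admissible pair lies strictly between the diagonal pair and a third admissible pair. We also need the following form of a standard decoupling statement.

\begin{lemma}\label{L:decouple}
Let $\{S_n^j\}$, $1\leq j\leq J$, be pairwise divergent frames, and let $0\leq F^j\in X$. For $j\neq j'$,
\begin{equation}\label{E:cross}
\bigl\|(T_n^jF^j\cdot T_n^{j'}F^{j'})^{1/2}\bigr\|_X\to0,
\end{equation}
and $(S_n^j)^*S_n^{j'}\to0$ in the weak operator topology. Moreover,
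\begin{equation}\label{E:decouple}
\Bigl\|\sum_jT_n^jF^j\Bigr\|_X=\Bigl\|\Bigl(\sum_j(T_n^jF^j)^q\Bigr)^{1/q}\Bigr\|_X+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{E:cross} equals $\|(F^j\cdot T_{S_n}F^{j'})^{1/2}\|_X$, where $S_n:=(S_n^j)^{-1}S_n^{j'}$ has parameters $(\ell_n,t_n,x_n,\xi_n)$. By H\"older's inequality and density, it suffices to treat $F^j=F^{j'}=\chi_B$, with $B=\{|t|\leq R,\,|x|\leq R\}$. We may argue along subsequences, and, exchanging $j$ and $j'$ if necessary, assume that $\ell_n\geq1$.

Write $T_{S_n}\chi_B=\ell_n^d\chi_{B_n}$. The quantity to be estimated is $\ell_n^{d/2}\|\chi_{B\cap B_n}\|_X$, which is at most $\ell_n^{-d/2}\|\chi_B\|_X$. This settles the case $\ell_n\to\infty$. If $\ell_n$ is bounded, then $|t_n|+|x_n|+|\xi_n|\to\infty$. On $B\cap B_n$ we have $|t|\leq R$, $|t-t_n|\leq R$, and $|x_n+2t\xi_n|\leq2R$. The measure of the set of such $t$ tends to zero, and \eqref{E:cross} follows.

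Suppose that $S_nf\rightharpoonup g$ along a subsequence. Then $Ug\cdot US_nf$ converges weakly in $X$ to $(Ug)^2$, and it converges to zero by \eqref{E:cross}. Thus $g=0$. Finally, \eqref{E:decouple} follows from \eqref{E:cross} and the elementary bound
$$
0\leq\sum_ja_j-\Bigl(\sum_ja_j^q\Bigr)^{1/q}\leq\sum_{j\neq j'}(a_ja_{j'})^{1/2},\qquad a_j\geq0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:profile}]
We begin by selecting the frames. Let $\G$ act componentwise on the Hilbert space $\ell^2(\N;L^2)$, and put $R_n^0:=(2^{-k}f_{k,n})_{k\geq1}$, which has norm less than $1$. Given $R_n^J$, let $\eta_J$ be the supremum of the norms of all subsequential weak limits of $S_n^*R_n^J$, over all frames. If $\eta_J=0$, we stop. Otherwise, we pass to a subsequence and choose a frame with $(S_n^{J+1})^*R_n^J\rightharpoonup\Psi^{J+1}$ and $\|\Psi^{J+1}\|\geq\eta_J/2$. We then set $R_n^{J+1}:=R_n^J-S_n^{J+1}\Psi^{J+1}$.

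Assume inductively that $(S_n^j)^*R_n^J\rightharpoonup0$ for $j\leq J$. If $(S_n^j)^{-1}S_n^{J+1}$ had a convergent subsequence for some $j\leq J$, then $\Psi^{J+1}$ would vanish. So the new frame diverges from its predecessors, and Lemma~\ref{L:decouple} closes the induction. It also shows that $\Psi^j$ is the weak limit of $(S_n^j)^*R_n^0$, that is, $\Psi^j=(2^{-k}\phi_k^j)_k$. Since
$$
\|R_n^J\|^2=\|R_n^0\|^2-\sum_{j\leq J}\|\Psi^j\|^2+o(1),
$$
either the process stops or $\eta_J\to0$. Pass to a diagonal subsequence and write
$$
f_{k,n}=\sum_{j\leq J}S_n^j\phi_k^j+r_{k,n}^J.
$$
For large $n$ we have $\|r_{k,n}^J\|_2\leq2^k$. Theorem~\ref{T:inverse} now gives, for each $k$,
\begin{equation}\label{E:remainder}
\lim_J\limsup_n\|Ur_{k,n}^J\|_Y=0,
\end{equation}
where $J$ is understood to be the final index if the process stops.

We turn to (i) and (ii). For finitely supported $(c_k)$, Bessel's inequality in the asymptotically orthogonal frames yields
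\begin{equation}\label{E:contraction}
\sum_j\Bigl\|\sum_kc_k\phi_k^j\Bigr\|_2^2\leq\limsup_n\Bigl\|\sum_kc_kf_{k,n}\Bigr\|_2^2=\sum_k|c_k|^2.
\end{equation}
This is the counterpart of the vector-valued bound in \cite{Stovall}. In particular, each map $\Phi^j:(c_k)\mapsto\sum_kc_k\phi_k^j$ is a contraction from $\ell^2$ to $L^2$, and $\gamma^j=\Phi^j\operatorname{diag}(\lambda)(\Phi^j)^*$. Hence $\lambda_k(\gamma^j)\leq\lambda_k$. The terms with $k>K$ contribute at most $\lambda_K$ to the operator norms of $\gamma_n$ and $\gamma^j$, and (i) follows.

Now take $K$ of the pooled eigenvalues, with unit eigenvectors $e_i$ of $\gamma^{j(i)}$, chosen orthonormal for each fixed value of $j(i)$. The sum of these eigenvalues is
$$
\sum_k\lambda_kb_k,\qquad b_k:=\sum_{i=1}^K|\langle\phi_k^{j(i)},e_i\rangle|^2.
$$
By \eqref{E:contraction}, $b_k\leq\sum_j\|\phi_k^j\|_2^2\leq1$ and $\sum_kb_k=\sum_i\|(\Phi^{j(i)})^*e_i\|^2\leq K$. Thus the sum is at most $\lambda_1+\dots+\lambda_K$, which proves (ii).

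It remains to estimate the densities. By \eqref{E:remainder}, the Strichartz inequality, and \eqref{E:cross}, for each fixed $K$,
$$
\lim_J\limsup_n\Bigl\|\sum_{k\leq K}\lambda_k|Uf_{k,n}|^2-\sum_{j\leq J}T_n^j\sum_{k\leq K}\lambda_k|U\phi_k^j|^2\Bigr\|_X=0.
$$
The innermost sum is at most $\rho(\gamma^j)$. Let $K\to\infty$, using Proposition~\ref{P:truncate}(i), and then apply \eqref{E:decouple}. With $s:=p/q$, we obtain
\begin{equation}\label{E:time}
\limsup_n\|\rho(\gamma_n)\|_X^q\leq\sup_J\limsup_n\Bigl\|\sum_{j\leq J}D_n^jm^j\Bigr\|_{L^s},
\end{equation}
where $D_n^jm(t):=(\ell_n^j)^{2/s}m((\ell_n^j)^2(t-t_n^j))$ is the isometry of $L^s(\R)$ induced by $S_n^j$. Since $\|m^j\|_{L^s}=\|\rho(\gamma^j)\|_X^q$, conclusion (iii) follows from the triangle inequality if $s\geq1$, and from the subadditivity of $\|\cdot\|_{L^s}^s$ if $s<1$.

For (iv), let $s\geq1$. After passing to a subsequence, each $(D_n^{j'})^{-1}D_n^j$ either converges in the affine group of $\R$ or leaves every compact subset. Call $j$ and $j'$ equivalent in the first case. Multiplying each frame on the right by a fixed element of $\G$, and changing the $\phi_k^j$ accordingly, we may arrange that the limit is the identity whenever $j$ and $j'$ are equivalent. This does not affect (i)--(iii). Terms from different equivalence classes $\alpha$ are asymptotically disjoint in $L^s$, as one sees by approximating with bounded, compactly supported functions. Therefore
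$$
\lim_n\Bigl\|\sum_{j\leq J}D_n^jm^j\Bigr\|_{L^s}^s=\sum_\alpha\Bigl\|\sum_{j\in\alpha,\,j\leq J}m^j\Bigr\|_{L^s}^s\leq\Bigl\|\sum_jm^j\Bigr\|_{L^s}^s,
$$
because $m^j\geq0$ and $s\geq1$. Together with \eqref{E:time}, this proves (iv).
\end{proof}

Conversely, no majorized family can do better than an actual orthonormal system.

\begin{lemma}\label{L:family}
If $\{\gamma^j\}\prec\lambda$, then $\cN(\{\gamma^j\})\leq A(\lambda)$.
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that there are finitely many $\gamma^j$, all of finite rank. Fix $y\in\R^d\setminus\{0\}$, let $S_n^j$ be translation by $njy$, and set $\gamma_n:=\sum_jS_n^j\gamma^j(S_n^j)^*$. By \eqref{E:decouple}, $\|\rho(\gamma_n)\|_X\to\cN(\{\gamma^j\})$. Also, $\gamma_n=M_n(\bigoplus_j\gamma^j)M_n^*$, where $M_n(g^j)_j:=\sum_jS_n^jg^j$ is defined on the finite dimensional direct sum of the ranges of the $\gamma^j$. Lemma~\ref{L:decouple} gives $\|M_n\|\to1$. Hence $\{\gamma_n\}\prec(1+o(1))\lambda$, and Lemma~\ref{L:major} applies.
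\end{proof}

\section{Merging two profiles}

The following proposition shows that it is always strictly better to combine two profiles than to keep them apart. Let $n_\gamma(s)$ denote the number of eigenvalues of $\gamma$ that exceed $s$.

\begin{proposition}\label{P:merge}
Let $\gamma^1,\gamma^2\geq0$ be nonzero. Assume that either
\begin{itemize}
\item[\rm(a)] $p=q$, $\gamma^1,\gamma^2\in\Sch^{\frac{d+2}{d+1}}$, and $h\equiv1$, or
\item[\rm(b)] $p>q$, $\gamma^1,\gamma^2$ have finite rank, and $h\in L^{(p/q)'}(\R)$ is positive a.e.
\end{itemize}
Then there is a compact $\tilde\gamma\geq0$ such that $n_{\tilde\gamma}(s)\leq n_{\gamma^1}(s)+n_{\gamma^2}(s)$ for all $s>0$ and
\begin{equation}\label{E:binding}
\iint\rho(\tilde\gamma)^q\,h(t)\,dx\,dt>\iint\bigl(\rho(\gamma^1)^q+\rho(\gamma^2)^q\bigr)h(t)\,dx\,dt.
\end{equation}
\end{proposition}

To construct $\tilde\gamma$, let $P_s$ and $P_s'$ be the spectral projections of compact operators $\gamma,\gamma'\geq0$ onto $(s,\infty)$, and let $P_s\vee P_s'$ be the projection onto the sum of their ranges. The supremum of $\gamma$ and $\gamma'$ in the spectral order \cite{Olson} is
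$$
\gamma\vee\gamma':=\int_0^\infty P_s\vee P_s'\,ds.
$$
For $a\geq0$, we write $\gamma_a:=(\gamma-a)_+=\int_a^\infty P_s\,ds$.

\begin{lemma}\label{L:join}
Let $0\leq\gamma,\gamma'\in\Sch^{\beta_0}$, with $\beta_0$ valid. Then $n_{\gamma\vee\gamma'}\leq n_\gamma+n_{\gamma'}$, and almost everywhere
\begin{align}
\rho(\gamma\vee\gamma')&\geq\max\{\rho(\gamma),\rho(\gamma')\},\label{E:max}\\
\rho(\gamma\vee\gamma')&\geq\rho(\gamma_a)+\rho(\gamma'_a)-2\|P_aP_a'\|\bigl(\rho(\gamma_a)\rho(\gamma_a')\bigr)^{1/2},\qquad a\geq0.\label{E:sum}
\end{align}
\end{lemma}

We postpone the proof of the lemma and first deduce the proposition.

\begin{proof}[Proof of Proposition~\ref{P:merge} in case {\rm(a)}]
Here $dq=d+2$. Let $a$ range over $\{0\}\cup\{1/m:m\in\N\}$. Each map $t\mapsto\rho(\gamma^i_a)(t,\cdot)$ belongs to $L^q(\R;L^q(\R^d))$, so almost every time is a Lebesgue point for all of them. Translating $\gamma^1$ and $\gamma^2$ in time, we may thus assume that, with $b^i_a:=\rho(\gamma^i_a)(0,\cdot)\in L^q(\R^d)$,
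\begin{equation}\label{E:Lebesgue}
\lim_{\delta\to0}\int_{-L}^L\|\rho(\gamma^i_a)(\delta\tau,\cdot)-b^i_a\|_q^q\,d\tau=0
\end{equation}
for all $i$, $a$, and $L<\infty$. We have $b^i_a\nearrow b^i_0$ as $a\searrow0$, and $b_0^i\neq0$ by conservation of mass. Translating in space, we may further assume that the origin is a point of density of both sets $\{b^i_0>0\}$.

For $\delta>0$, define a unitary operator by $C_\delta f(y):=(2\delta)^{-d/2}\hat f(-y/2\delta)$, where $\hat f(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}f(x)\,dx$. Then $C_\delta\to0$ in the weak operator topology as $\delta\to0$. The formula
$$
Ug(t,x)=(4\pi it)^{-d/2}e^{i|x|^2/4t}\int e^{-ix\cdot y/2t}e^{i|y|^2/4t}g(y)\,dy
$$
and the substitution $y=-2\delta\xi$ give the pseudoconformal identity
\begin{equation}\label{E:pseudo}
|UC_\delta f|^2(\delta\tau,x)=|\tau|^{-d}|Uf|^2(-\delta/\tau,x/\tau).
\end{equation}
Since $dq=d+2$, conjugation by $C_\delta$ preserves the $L^q_{t,x}$ norm of the density. We will show that
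$$
\tilde\gamma_\delta:=\gamma^1\vee C_\delta\gamma^2C_\delta^*
$$
satisfies \eqref{E:binding} for small $\delta$. The bound on its eigenvalues comes from Lemma~\ref{L:join}.

Rescale time by setting $w_\delta(\tau,x):=\rho(\tilde\gamma_\delta)(\delta\tau,x)$ and
\begin{align*}
u_{a,\delta}(\tau,x)&:=\rho(\gamma^1_a)(\delta\tau,x),& u_a(\tau,x)&:=b^1_a(x),\\
v_{a,\delta}(\tau,x)&:=|\tau|^{-d}\rho(\gamma^2_a)(-\delta/\tau,x/\tau),& v_a(\tau,x)&:=|\tau|^{-d}b^2_a(x/\tau).
\end{align*}
By \eqref{E:pseudo}, the difference of the two sides of \eqref{E:binding} is $\delta\,\Gamma_\delta$, where
$$
\Gamma_\delta:=\iint\bigl(w_\delta^q-u_{0,\delta}^q-v_{0,\delta}^q\bigr)\,dx\,d\tau.
$$
Fix $L>1$. By \eqref{E:Lebesgue}, $u_{a,\delta}\to u_a$ in $L^q(\{|\tau|\leq L\})$. The change of variables $(\tau,x)\mapsto(-1/\tau,x/\tau)$ gives
$$
\iint_{|\tau|\geq1/L}|v_{a,\delta}-v_a|^q\,dx\,d\tau=\int_{-L}^L\|\rho(\gamma^2_a)(\delta\tau,\cdot)-b^2_a\|_q^q\,d\tau,
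$$
so $v_{a,\delta}\to v_a$ in $L^q(\{|\tau|\geq1/L\})$.

We split $\Gamma_\delta$ into three parts. Where $|\tau|<1/L$, we use $w_\delta\geq v_{0,\delta}$, from \eqref{E:max}. This part is at least
$$
-\iint_{|\tau|<1/L}u_{0,\delta}^q=-\tfrac2L\|b^1_0\|_q^q+o(1).
$$
Where $|\tau|>L$, we use $w_\delta\geq u_{0,\delta}$. This part is at least
$$
-\iint_{|\tau|>L}v_{0,\delta}^q=-\tfrac2L\|b^2_0\|_q^q+o(1).
$$
On the remaining region $E_L:=\{1/L\leq|\tau|\leq L\}$, we use \eqref{E:sum} with a fixed $a>0$. The spectral projections $P^1_a,P^2_a$ of $\gamma^1,\gamma^2$ have finite rank, so $\eps_\delta:=\|P^1_aC_\delta P^2_a\|\to0$. By \eqref{E:sum},
$$
w_\delta\geq(1-\eps_\delta)(u_{a,\delta}+v_{a,\delta}).
$$
Adding the three contributions,
$$
\liminf_{\delta\to0}\Gamma_\delta\geq\iint_{E_L}\bigl((u_a+v_a)^q-u_0^q-v_0^q\bigr)-\tfrac2L\bigl(\|b^1_0\|_q^q+\|b^2_0\|_q^q\bigr).
$$
We let $a\to0$ and then $L\to\infty$, using monotone convergence both times, and obtain
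$$
\liminf_{\delta\to0}\Gamma_\delta\geq\iint\bigl((u_0+v_0)^q-u_0^q-v_0^q\bigr)\,dx\,d\tau.
$$
The integrand is nonnegative, and it is positive wherever $u_0v_0>0$. For every $\tau>0$, the sets $\{b^1_0>0\}$ and $\tau\{b^2_0>0\}$ both have density one at the origin, so they meet in a set of positive measure. Thus the right side lies in $(0,\infty]$, and \eqref{E:binding} holds for all small $\delta$.
\end{proof}

When $p>q$, separating the time scales of the two profiles would cause a definite loss, so we translate in phase space instead.

\begin{proof}[Proof of Proposition~\ref{P:merge} in case {\rm(b)}]
Let $d\mu:=h(t)\,dx\,dt$. For $z=(x_0,\xi_0)$, set $\tilde\gamma_z:=\gamma^1\vee S_z\gamma^2S_z^*$ and
$$
u:=\rho(\gamma^1),\qquad v_z(t,x):=\rho(\gamma^2)(t,x-x_0-2t\xi_0),\qquad \sigma_z:=u+v_z.
$$
The integral $\int v_z^q\,d\mu$ does not depend on $z$, and H\"older's inequality gives $\int\sigma_z^q\,d\mu\leq M<\infty$ uniformly in $z$. Define
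$$
I(z):=\int\sigma_z^{q-2}uv_z\,d\mu\leq M,\qquad \eps(z):=\|P^1_0S_zP^2_0\|,
$$
where the integrand is zero if $\sigma_z=0$, and $P_0^i$ is the projection onto the range of $\gamma^i$. Bounding the operator norm by the Hilbert--Schmidt norm and applying \eqref{E:Moyal}, we see that $\int\eps(z)^2\,dz<\infty$. On the other hand, by Tonelli's theorem, $\int I(x_0,\xi_0)\,dx_0$ is positive and independent of $\xi_0$. Hence $\int I(z)\,dz=\infty$.

For $y_1\geq y_2>0$, convexity gives
$$
(y_1+y_2)^q-y_1^q-y_2^q\geq(q-1)y_1^{q-1}y_2\geq c_q(y_1+y_2)^{q-2}y_1y_2,
$$
with $c_q:=(q-1)2^{1-q}$. Convexity and \eqref{E:sum} with $a=0$ also give
$$
\rho(\tilde\gamma_z)^q\geq\sigma_z^q+q\sigma_z^{q-1}\bigl(\rho(\tilde\gamma_z)-\sigma_z\bigr)\geq\sigma_z^q-2q\,\eps(z)\,\sigma_z^{q-1}(uv_z)^{1/2}.
$$
Integrating these bounds and using the Cauchy--Schwarz inequality,
$$
\int\bigl(\rho(\tilde\gamma_z)^q-u^q-v_z^q\bigr)\,d\mu\geq c_qI(z)-2q\,\eps(z)\bigl(MI(z)\bigr)^{1/2}.
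$$
If the right side were never positive, then $I$ would be bounded by a multiple of $\eps^2$, and so would be integrable. Therefore \eqref{E:binding} holds with $\tilde\gamma=\tilde\gamma_z$ for some $z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:join}]
For $s>0$, the projections $P_s\vee P_s'$ have finite rank, decrease in $s$, and form a right continuous step function. They are therefore the spectral projections of $\gamma\vee\gamma'$, which proves the bound on $n_{\gamma\vee\gamma'}$. In particular $\gamma\vee\gamma'\in\Sch^{\beta_0}$, and
$$
\rho(\gamma\vee\gamma')=\int_0^\infty\rho(P_s\vee P_s')\,ds.
$$
Since $P_s\vee P_s'$ dominates both $P_s$ and $P'_s$, \eqref{E:max} follows.

Let $P,P'$ be finite rank projections. The operator $(1-P)P'(1-P)$ is a positive contraction whose range lies in that of the projection $P\vee P'-P$. Hence
$$
P\vee P'\geq P+(1-P)P'(1-P)\geq P+P'-PP'-P'P.
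$$
Choose orthonormal bases $\{e_i\}$ and $\{e_k'\}$ of the two ranges. Then $PP'=\sum c_{ik}|e_i\rangle\langle e_k'|$, and the matrix $(c_{ik})$ has norm $\|PP'\|$. Consequently,
$$
|\rho(PP'+P'P)|\leq2\Bigl|\sum_{i,k}c_{ik}Ue_i\overline{Ue_k'}\Bigr|\leq2\|PP'\|\bigl(\rho(P)\rho(P')\bigr)^{1/2}.
$$
We apply this to $P_s,P_s'$ for $s>a$, noting that $\|P_sP_s'\|\leq\|P_aP_a'\|$. Integration over $s>a$ and the Cauchy--Schwarz inequality yield \eqref{E:sum}.
\end{proof}

\section{Proofs of Theorems~\ref{T:main} and~\ref{T:schatten}}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\gamma_n:=\sum_k\lambda_k\pr{f_{k,n}}$, and apply Proposition~\ref{P:profile} with $\beta_0=\frac{d+2}{d+1}$ in case (a) and $\beta_0=1$ in case (b). Conclusions (ii) and (iv), together with Lemma~\ref{L:family}, show that
$$
\cN(\{\gamma^j\})=A(\lambda).
$$
In particular, some profile is nonzero. By (ii), the profiles lie in $\Sch^{\beta_0}$, and they have finite rank in case (b).

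Suppose that two profiles, say $\gamma^1$ and $\gamma^2$, are nonzero. Put $s:=p/q$ and $m:=\sum_jm^j$, which is positive a.e.\ by conservation of mass. Let $h:=(m/\|m\|_{L^s})^{s-1}$, so that $\|h\|_{L^{s'}}=1$ and $\int hm\,dt=A(\lambda)^q$. Replace the pair $\gamma^1,\gamma^2$ by the operator $\tilde\gamma$ from Proposition~\ref{P:merge}. The number of pooled eigenvalues above any given level does not increase, so the new family is still majorized by $\lambda$. If $\tilde m$ denotes the analogue of $m$ for the new family, then Lemma~\ref{L:family} and \eqref{E:binding} give
$$
A(\lambda)^q\geq\|\tilde m\|_{L^s}\geq\int h\tilde m\,dt>\int hm\,dt=A(\lambda)^q,
$$
a contradiction.

So exactly one profile $\gamma$ is nonzero, and $\|\rho(\gamma)\|_X=A(\lambda)$. Applying its frame to the sequence, we may assume that $f_{k,n}\rightharpoonup\phi_k$ and that $\gamma_n\to\gamma=\sum_k\lambda_k\pr{\phi_k}$ in the weak operator topology. Write $\gamma=\sum_k\lambda_k(\gamma)\pr{e_k}$ with $\{e_k\}$ orthonormal, and recall that $\lambda_k(\gamma)\leq\lambda_k$. If one of these inequalities were strict, then $\sum_k\lambda_k|Ue_k|^2$ would have norm larger than $A(\lambda)$. Hence $\lambda_k(\gamma)=\lambda_k$ for all $k$.

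It follows that $\gamma_n$ and $\gamma$ have the same Hilbert--Schmidt norm, so $\gamma_n\to\gamma$ in that norm. Since $\gamma$ is compact, $\lambda_kf_{k,n}=\gamma_nf_{k,n}\to\gamma\phi_k$ strongly. Thus $f_{k,n}\to\phi_k$ in $L^2$ whenever $\lambda_k>0$. These limits are orthonormal, and $\sum_k\lambda_k|U\phi_k|^2=\rho(\gamma)$ has norm $A(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:schatten}]
Fix $\beta_0\in(\beta,\beta_*)$, which is valid, and note that $\beta<\beta_*\leq r$. By Proposition~\ref{P:truncate}(ii), along a subsequence $\gamma_n$ differs by $o(1)$ in $\Sch^{\beta_0}$ from operators with a fixed spectrum $\lambda$, where $\|\lambda\|_{\ell^\beta}\leq1$. The densities differ by $o(1)$ in $X$, so $\lambda\neq0$. Apply Proposition~\ref{P:profile} to these operators. Conclusions (iii) and (ii), and \eqref{E:Weyl}, give
$$
A_\beta^r\leq\sum_j\|\rho(\gamma^j)\|_X^r\leq A_\beta^r\sum_j\|\gamma^j\|_{\Sch^\beta}^r\leq A_\beta^r\max_j\|\gamma^j\|_{\Sch^\beta}^{r-\beta}.
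$$
Therefore $\|\gamma^j\|_{\Sch^\beta}=1$ for some $j$. By conclusion (i), the unit vectors $(S_n^j)^*\gamma_nS_n^j$ of $\Sch^\beta$ converge weakly to $\gamma^j$. As $\Sch^\beta$ is uniformly convex \cite{McCarthy}, the convergence is strong. The limit is an extremizer by the continuity of $\rho$.
\end{proof}

\section{Proof of the corollary: Extremal potentials}\label{S:cor}

Let $\mathcal K$ be the set of $\gamma\geq0$ with spectrum $\lambda$, or with $\|\gamma\|_{\Sch^\beta}=1$, according to the case, and let $A$ be the corresponding best constant. For $V\geq0$, the operator $W_V$ is nonnegative and compact by the dual of \eqref{E:FLLS}, and $\tr(W_V\gamma)=\iint V\rho(\gamma)$. The trace inequalities of von Neumann and H\"older show that $\mathcal F(V)=\max_{\gamma\in\mathcal K}\iint V\rho(\gamma)$. Hence $\sup\mathcal F=A$.

Let $\{V_n\}$ be a maximizing sequence, and choose $\gamma_n\in\mathcal K$ with $\iint V_n\rho(\gamma_n)\to A$. Then $\|\rho(\gamma_n)\|_X\to A$. We apply the relevant theorem, letting $S\in\G$ act on potentials by the isometry $V\mapsto\ell^{2-d}T_SV$ of $X^*$, which preserves both the pairing and $\mathcal F$. Along a subsequence, we may then assume that $\rho(\gamma_n)\to\rho(\gamma)$ in $X$ for an extremizer $\gamma$; in the setting of Theorem~\ref{T:main}, this uses Proposition~\ref{P:truncate}(i). Thus $\iint V_n\rho(\gamma)\to\|\rho(\gamma)\|_X$. Since $X^*$ is uniformly convex, $V_n$ converges in norm to the unit vector $V\geq0$ that norms $\rho(\gamma)$, and $\mathcal F(V)=A$.

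Finally, let $\gamma$ be a normalized extremizer in Theorem~\ref{T:schatten}, and let $V$ norm $\rho(\gamma)$. Then $\tr(W_V\gamma)=A_\beta=\|W_V\|_{\Sch^{\beta'}}$, which forces $\gamma$ to be a multiple of $W_V^{\beta'-1}$. Fix a unit vector $g\in L^2$. If $W_V$ had finite rank, then $\langle W_VS_zg,S_zg\rangle$ would be integrable in $z$, by \eqref{E:Moyal}. But its integral in $x_0$ equals $\iint V>0$ for every $\xi_0$. So $W_V$, and with it $\gamma$, has infinite rank. \qed

\begin{thebibliography}{99}

\bibitem{BV} P. B\'egout and A. Vargas, \textit{Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{BOS} B. Bruce, D. Oliveira e Silva, and B. Stovall, \textit{Existence of maximizers for $L^p$ Fourier extension from the hyperbolic paraboloid}, arXiv:2607.13181.

\bibitem{CK} R. Carles and S. Keraani, \textit{On the role of quadratic oscillations in nonlinear Schr\"odinger equations II. The $L^2$-critical case}, Trans. Amer. Math. Soc. 359 (2007).

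\bibitem{FlockStovall} T. Flock and B. Stovall, \textit{On extremizing sequences for adjoint Fourier restriction to the sphere}, Adv. Math. (2024).

\bibitem{Foschi} D. Foschi, \textit{Maximizers for the Strichartz inequality}, J. Eur. Math. Soc. 9 (2007).

\bibitem{FGL} R. L. Frank, D. Gontier, and M. Lewin, \textit{The nonlinear Schr\"odinger equation for orthonormal functions II. Application to Lieb--Thirring inequalities}, Comm. Math. Phys. 384 (2021).

\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, \textit{Strichartz inequality for orthonormal functions}, J. Eur. Math. Soc. 16 (2014).

\bibitem{FS} R. L. Frank and J. Sabin, \textit{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates}, Amer. J. Math. 139 (2017).

\bibitem{FS2} R. L. Frank and J. Sabin, \textit{The Stein--Tomas inequality in trace ideals}, S\'eminaire Laurent Schwartz (2015--2016).

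\bibitem{GNO} F. Gon\c{c}alves, G. Negro, and D. Oliveira e Silva, \textit{Gaussians do not always maximize mixed-norm Strichartz inequalities for the Schr\"odinger equation}, arXiv:2609.11644.

\bibitem{Gong1} Y. Gong, \textit{Critical Strichartz estimates for orthonormal systems}, arXiv:2608.22805.

\bibitem{Gong2} Y. Gong, \textit{Critical orthonormal Strichartz estimates for Lebesgue spaces}, arXiv:2611.03527.

\bibitem{GLN} D. Gontier, M. Lewin, and F. Q. Nazar, \textit{The nonlinear Schr\"odinger equation for orthonormal functions: existence of ground states}, Arch. Ration. Mech. Anal. 240 (2021).

\bibitem{HT} S. Hadama and S. Toyoshima, \textit{Endpoint orthonormal Strichartz estimates}, arXiv:2608.21823.

\bibitem{HKY} Y. Hong, S. Kwon, and H. Yoon, \textit{Global existence versus finite time blowup dichotomy for the system of nonlinear Schr\"odinger equations}, J. Math. Pures Appl. 125 (2019).

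\bibitem{HZ} D. Hundertmark and V. Zharnitsky, \textit{On sharp Strichartz inequalities in low dimensions}, Int. Math. Res. Not. (2006).

\bibitem{KV} R. Killip and M. Vi\c{s}an, \textit{Nonlinear Schr\"odinger equations at critical regularity}, in Evolution Equations, Clay Math. Proc. 17, Amer. Math. Soc., 2013.

\bibitem{Kunze} M. Kunze, \textit{On the existence of a maximizer for the Strichartz inequality}, Comm. Math. Phys. 243 (2003).

\bibitem{Lions} P.-L. Lions, \textit{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).

\bibitem{McCarthy} C. A. McCarthy, \textit{$c_p$}, Israel J. Math. 5 (1967).

\bibitem{MV} F. Merle and L. Vega, \textit{Compactness at blow-up time for $L^2$ solutions of the critical nonlinear Schr\"odinger equation in 2D}, Int. Math. Res. Not. (1998).

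\bibitem{Olson} M. P. Olson, \textit{The selfadjoint operators of a von Neumann algebra form a conditionally complete lattice}, Proc. Amer. Math. Soc. 28 (1971).

\bibitem{Shao} S. Shao, \textit{Maximizers for the Strichartz inequalities and the Sobolev--Strichartz inequalities for the Schr\"odinger equation}, Electron. J. Differential Equations (2009).

\bibitem{Stovall} B. Stovall, \textit{Extremizability of Fourier restriction to the paraboloid}, Adv. Math. 360 (2020).

\end{thebibliography}

\end{document}
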